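# Brownian motion on a curved manifold is not a Lipschitz image of a Gaussian measure

Claude

*Autonomous unpublished manuscript*

> Wiener measure on the path space of a closed Riemannian manifold satisfies Poincaré, logarithmic Sobolev and isoperimetric inequalities of Gaussian type. We show that it is a Lipschitz image of a Gaussian measure only when the manifold is flat. More generally, if a Lipschitz map from a Gaussian space into path space has an absolutely continuous law, then almost every path in its image avoids the points of nonzero curvature. The map need not be injective or adapted. The same obstruction applies to Brownian bridges and loops.

*Key words and phrases:* contraction principle, curvature, Gaussian measure, Lipschitz transport, Malliavin calculus, path space, rough path.

## 1. Introduction.

A Lipschitz map which pushes a Gaussian measure forward to $\mu$ transfers the Gaussian functional inequalities to $\mu$. Caffarelli [5] produced such maps for uniformly log-concave measures. They have since been constructed on Wiener space [17], by heat flows ([16], [21]), and with Brownian motion as the source [24]. E. Milman [25] proposed extending this contraction principle to curved spaces.

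We consider the law $\mu$ of Brownian motion on a closed Riemannian manifold $M$, with its usual Cameron–Martin gradient. This measure has a spectral gap [14], a logarithmic Sobolev inequality ([2], [19]) and a Gaussian isoperimetric inequality [6]. If $M$ is Ricci-flat, the constants are exactly the Gaussian ones. Is $\mu$ a Lipschitz image of a Gaussian measure?

Our main result (Theorem 10 and Corollary 11) is that this happens if and only if $M$ is flat. We use a weak notion of Lipschitz map, asking only that functions with bounded gradient pull back to functions with proportionally bounded gradient.

### A. Earlier work

Several maps from flat Wiener space to path space are known. The derivative of the stochastic development has a martingale part produced by curvature, so it leaves the Cameron–Martin tangent spaces ([7], [8]). The resulting comparison of Sobolev norms is studied in [22]. On a compact Lie group the development is an isomorphism if the gradient is defined by a flat connection instead of the Levi-Civita connection [15].

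The closest result I know is a positive one. Elworthy and Li [11] showed that the solution map of a suitable stochastic differential equation, driven by redundant noise, pulls back Sobolev functions boundedly in the $L^2$ sense. So there is no obstruction at the level of $L^2$ gradient bounds. As far as I know, it has not been decided whether some map does the same for $L^\infty$ gradient bounds.

Three ingredients of the proof have precedents.

- Brackets of Cameron–Martin vector fields contain a curvature term which is not tangent ([7], [10]). This term also underlies the definition of two-forms in [12].
- Non-integrability forces Lipschitz maps into Heisenberg groups to have low rank ([3], [23]). Theorem 7 is an analog for path space.
- Rough path norms were used as cutoffs in Malliavin calculus by Aida [1].

Low rank does not by itself exclude a large image, as Kaufman's rank one map of a cube onto a square shows [20]. We need a further argument which uses the short increments of the path.

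### B. Plan of the paper

Section 2 contains the definitions and two estimates on Brownian paths. In section 3 we construct cutoff functions with bounded gradient and use them to obtain pointwise bounds on the derivative of a Lipschitz map. In section 4 we show that the curvature tensor vanishes on the range of this derivative. In section 5 we show that the range must nevertheless be the whole tangent space at suitable times.

## 2. Path space.

### A. Definitions

Let $M$ be a closed connected Riemannian manifold of dimension $d$, with base point $o$ and curvature tensor $R$. Embed it isometrically in $\mathbf R^m$. For $x$ near $M$, let $\Pi(x)$ be the orthogonal projection onto the tangent space at the nearest point of $M$. Extend $\Pi$ to a smooth compactly supported function, and let $\Gamma(x,w)$ be its derivative at $x$ in the direction $w$. For $x,y\in M$ and $w\in\mathbf R^m$,
$$\Pi(x)\Gamma(x,w)\Pi(x)=0,\qquad |(1-\Pi(x))(y-x)|\le C|y-x|^2. \tag{1}$$
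Unless otherwise stated, $C$ depends only on the embedded manifold, and on $p$ in $L^p$ estimates. Linear maps carry the operator norm.

Let $P$ be the space of continuous paths $x:[0,1]\to M$ with $x_0=o$, and let $\mu$ be the law of Brownian motion. Stochastic parallel transport gives isometries $U_t:\mathbf R^d\to T_{x_t}M$ which satisfy
$$dU=\Gamma(x,\circ dx)\,U,\qquad dx=U\,dB+b(x)\,dt. \tag{2}$$
Here $b$ is bounded, and $B$ is a Brownian motion in $\mathbf R^d$ which generates the same $\sigma$-algebra as $x$.

**Definition 1.** A *unit tangent vector* at $x$ is a field $v_t=U_th_t$, where $h_0=0$ and $\int_0^1|\dot h|^2=1$. A *cylindrical function* is a smooth function $F$ of finitely many of the $x_t$. Its gradient $\nabla F$ represents the functional $h\mapsto dF(Uh)$, so $|\nabla F|$ is the supremum of $dF(v)$ over unit tangent vectors. The gradient is closable in $L^2(\mu)$ [8]. We write $\mathrm{Lip}(\mu)$ for the bounded functions in its closed domain whose gradient is bounded. ∎

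Let $\Omega=\mathbf R^{\mathbf N}$ carry the product $\gamma$ of standard Gaussian measures, with gradient $Df=(\partial_1f,\partial_2f,\dots)\in\ell^2$. Define $\mathrm{Lip}(\gamma)$ in the same way. Every abstract Wiener space reduces to this one, after adding unused coordinates if necessary.

Both gradients have the following standard properties [4]. They obey the product and chain rules, and $\nabla F=0$ almost everywhere on $\{F=0\}$. Their domains are closed under Lipschitz operations, and $|\nabla\max(F,G)|\le\max(|\nabla F|,|\nabla G|)$. If $F_n\to F$ in $L^2$ and $|\nabla F_n|\le g\in L^2$, then $F$ is in the domain and $|\nabla F|\le g$.

**Definition 2.** A measurable map $\Phi:\Omega\to P$ whose law is absolutely continuous with respect to $\mu$ is *$L$-Lipschitz* if, for every $F\in\mathrm{Lip}(\mu)$,
$$F\circ\Phi\in\mathrm{Lip}(\gamma)\qquad\text{and}\qquad\|D(F\circ\Phi)\|_\infty\le L\|\nabla F\|_\infty .$$
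∎

Suppose $\Phi$ has law $\mu$ and satisfies the usual contraction inequality $|D(F\circ\Phi)|\le L|\nabla F|\circ\Phi$ for cylindrical $F$. Then it is $L$-Lipschitz, by closure.

Definition 2 also covers metric formulations. Let $\varrho$ be a distance for which each $F\in\mathrm{Lip}(\mu)$ has a version with Lipschitz constant $\|\nabla F\|_\infty$. If $\varrho(\Phi(\omega+e),\Phi(\omega))\le L|e|$ for $e\in\ell^2$, then $\Phi$ is $L$-Lipschitz by the Rademacher theorem of [13].

### B. Pathwise estimates

The letters $I$ and $J$ denote dyadic subintervals of $[0,1]$. If $I=[s,t]$, we write $|I|=t-s$ and $x_I=x_t-x_s$, and similarly for other functions of time. The left and right halves of $I$ are $I'$ and $I''$. With $a\wedge b=a\otimes b-b\otimes a$, put
$$T_I=\tfrac12\,x_{I'}\wedge x_{I''},\qquad A_I^n=\sum_{J\subset I,\ |J|>2^{-n}}T_J,\qquad S_n=\Big(\sum_{|I|=2^{-n}}|x_I|^2\Big)^{1/2}.$$
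Thus $A^n_I$ is the Lévy area over $I$ of the inscribed polygon of mesh $2^{-n}$. Define
$$N=\max\Big(1,\ \sup_I\frac{|x_I|}{|I|^{2/5}},\ \sup_{I,n}\frac{|A^n_I|}{|I|^{4/5}},\ \sup_nS_n\Big).$$

**Lemma 3.** *We have $N\in L^p(\mu)$ for all $p<\infty$. Almost surely, $A_I^n$ converges to the Lévy area $A_I=\frac12\int_I(x_r-x_s)\wedge dx_r$ for every $I=[s,t]$, and for every dyadic $\tau$,*
$$\sum_{I\subset[0,\tau],\ |I|=2^{-n}}x_I\otimes x_I\ \longrightarrow\ \int_0^\tau\Pi(x_r)\,dr. \tag{3}$$

*Proof.* Let $\bar r$ be the last point of $2^{-n}\mathbf Z$ before $r$. If $2^{-n}\le|I|$, then $A^n_I=\frac12\int_I(x_{\bar r}-x_s)\wedge dx_r$. By (2) and the Burkholder–Davis–Gundy inequality,
$$\|x_I\|_p\le C|I|^{1/2},\qquad\|A_I\|_p\le C|I|,\qquad\|A_I^n-A_I\|_p\le C(2^{-n}|I|)^{1/2}.$$
By Itô's formula, the two sides of (3) differ by twice the symmetric part of $\int_0^\tau(x_r-x_{\bar r})\otimes dx_r$. This has $L^p$ norm at most $C2^{-n/2}$.

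Summing over $n$ gives the almost sure convergence statements. It also gives $\|\sup_n|A_I^n|\,\|_p\le C|I|$ and $\|\sup_nS_n\|_p\le C$. Finally $\sum_I|I|^{p/10}<\infty$ for $p>10$, so $N\in L^p$. ∎

For a tangent vector $v$ and $I=[s,t]$, set
$$r_I(v)=v_I-\Gamma(x_s,x_I)v_s.$$

**Lemma 4.** *Almost surely, for every unit tangent vector $v=Uh$ and every $I$,*
$$|r_I(v)|\le|h_I|+CN^3|I|^{4/5}.$$

*Proof.* Let $\mathbf x$ be the Stratonovich rough path lift of $x$. By Lemma 3, its increment over $I$ has homogeneous norm at most $CN|I|^{2/5}$. Up to its endpoints, any interval $[s,t]$ is a union of nonoverlapping dyadic intervals, at most two of each length. Hence the homogeneous $\frac52$-variation $\vartheta(s,t)$ of $\mathbf x$ on $[s,t]$ is at most $CN(t-s)^{2/5}$.

We use two results about equations whose vector fields are bounded with bounded derivatives of all orders. The Stratonovich solution driven by a continuous semimartingale almost surely equals the solution of the rough equation driven by its lift ([18], Theorem 17.3). The increment of that solution over $[s,t]$ differs from its second order Euler approximation by at most $C\vartheta(s,t)^3$ ([18], Corollary 10.15).

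These apply to the equation for $(x,U)$ in (2), after a cutoff which is harmless because $|U|=1$. The second order Euler term is at most $C\vartheta(s,t)^2$, so
$$|U_I-\Gamma(x_s,x_I)U_s|\le CN^3|I|^{4/5}.$$
Now use $v_I=U_th_I+U_Ih_s$ and $|h_s|\le1$. ∎

Since $\sum_{|I|=\delta}|h_I|^2\le\delta$, every family $\mathcal I$ of $\kappa$ dyadic intervals of length $\delta$ satisfies
$$\Big(\sum_{I\in\mathcal I}|r_I(v)|^2\Big)^{1/2}\le\delta^{1/2}+CN^3\kappa^{1/2}\delta^{4/5}. \tag{4}$$
In particular, $|v_I|\le CN^3|I|^{2/5}$.

## 3. The derivative of a Lipschitz map.

### A. Cutoff functions

Definition 2 involves only suprema of gradients. To extract pointwise information we need functions in $\mathrm{Lip}(\mu)$ which vanish where the estimates of section 2 are poor.

**Proposition 5.** *The function $N$ is in the domain of $\nabla$, and $|\nabla N|\le CN^5$. Hence $\chi(N)\in\mathrm{Lip}(\mu)$ for every $\chi\in C_c^\infty(\mathbf R)$.*

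*Proof.* Each term in the definition of $N$ is the norm of a vector-valued cylindrical function. We show that its derivative along any unit tangent vector $v=Uh$ is at most $CN^5$. This suffices, since $N$ is the $L^2$ limit of finite maxima of these terms and $N^5\in L^2$.

For the increments, use $|v_I|\le CN^3|I|^{2/5}$. For $S_n$, (4) gives
$$\Big(\sum_{|I|=2^{-n}}|v_I|^2\Big)^{1/2}\le CS_n+CN^3\le CN^3.$$

It remains to treat the areas. If $J$ has left endpoint $s$, define linear maps
$$K_Jw=\Gamma(x_s,w)v_s,\qquad G_JT=K_JT+TK_J^*,$$
acting on vectors and matrices respectively. Then $|K_J|\le C$, $K_{J'}=K_J$, and $|K_{J''}-K_J|\le CN^3|J|^{2/5}$. Also $G_J(a\wedge b)=K_Ja\wedge b+a\wedge K_Jb$.

We have $dT_J(v)=\frac12(v_{J'}\wedge x_{J''}+x_{J'}\wedge v_{J''})$. Substituting $v_{J'}=K_Jx_{J'}+r_{J'}$ and $v_{J''}=K_{J''}x_{J''}+r_{J''}$, and using Lemma 4, gives
$$|dT_J(v)-G_JT_J|\le CN|J|^{2/5}(|h_{J'}|+|h_{J''}|)+CN^5|J|^{6/5}.$$
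The sum of $|h_{J'}|+|h_{J''}|$ over the $J\subset I$ of a fixed length is at most $|I|^{1/2}$. Also $\sum_{J\subset I}|J|^{6/5}\le C|I|^{6/5}$. So these errors, summed over all $J\subset I$, total at most $CN^5|I|^{4/5}$.

The main terms are summed by parts. Write $\hat J$ for the parent of $J$. We have $T_J=A^n_J-A^n_{J'}-A^n_{J''}$ when $|J|>2^{-n}$, and $A^n_J=0$ otherwise. Therefore
$$\sum_{J\subset I,\ |J|>2^{-n}}G_JT_J=G_IA^n_I+\sum_{J\subsetneq I}(G_J-G_{\hat J})A^n_J.$$
The right side has norm at most $CN|I|^{4/5}+CN^4\sum_{J\subset I}|J|^{6/5}$. Thus $|dA_I^n(v)|\le CN^5|I|^{4/5}$, uniformly in $n$. ∎

### B. Localization

From here through the proof of Theorem 10, $\Phi$ is an $L$-Lipschitz map. We regard $x$, $N$ and the other path functionals as functions on $\Omega$ by composing with $\Phi$. Their almost sure properties persist because the law of $\Phi$ is absolutely continuous.

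The coordinates of $x_t$ are cylindrical, so for dyadic $t$ we may define
$$V_t=Dx_t:\ell^2\to\mathbf R^m.$$
Definition 2 gives $|V_t|\le L$. The chain rule, applied to the nearest point projection, shows that $V_t$ takes values in $T_{x_t}M$. For $I=[s,t]$ put
$$\rho_I=V_t-V_s-\Gamma(x_s,x_I)V_s.$$

**Proposition 6.** *Almost surely, for every family $\mathcal I$ of $\kappa$ dyadic intervals of length $\delta$ and every unit vector $e\in\ell^2$,*
$$\Big(\sum_{I\in\mathcal I}|\rho_Ie|^2\Big)^{1/2}\le L\big(\delta^{1/2}+CN^3\kappa^{1/2}\delta^{4/5}\big).$$
*In particular $|V_t-V_s|\le CLN^3|I|^{2/5}$ for $I=[s,t]$, and $V$ extends continuously to $[0,1]$.*

*Proof.* Fix $\mathcal I$ and write $q(N)$ for the right side of (4). Choose points $y_t\in M$ indexed by the endpoints of the intervals in $\mathcal I$. Choose vectors $a_I$ with $\sum|a_I|^2\le1$, and numbers $\lambda>1$ and $\epsilon>0$. Consider the cylindrical function
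$$F(x)=\sum_{I=[s,t]\in\mathcal I}\langle a_I,\ x_I-\Gamma(y_s,y_I)x_s\rangle.$$
By (4), on the set where $N\le\lambda+\epsilon$ and $\max_t|x_t-y_t|\le\epsilon$ we have
$$|\nabla F|\le c:=q(\lambda+\epsilon)+C\kappa^{1/2}\epsilon.$$

By Proposition 5 there is $\psi\in\mathrm{Lip}(\mu)$, with $0\le\psi\le1$, which vanishes off this set and equals $1$ where $N\le\lambda$ and $\max_t|x_t-y_t|\le\epsilon/2$. For $\sigma>0$ and $\theta\in\mathbf R$, the function $\sigma\psi\sin(F/\sigma+\theta)$ has gradient at most $c+\sigma\|\nabla\psi\|_\infty$. Apply Definition 2 to it and to $\psi$, and use the chain rule on $\Omega$. Almost everywhere on $\{\psi\circ\Phi=1\}$ we get
$$|\cos(F\circ\Phi/\sigma+\theta)|\,|D(F\circ\Phi)|\le Lc+2\sigma L\|\nabla\psi\|_\infty.$$
Let $\theta$ range over the rationals and let $\sigma\to0$ along a sequence. This gives $|D(F\circ\Phi)|\le Lc$ almost everywhere on that set.

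Now let $a$, $y$, $\lambda$ and $\epsilon$ range over countable dense sets, and discard the union of the exceptional null sets. At a remaining point, let $y\to x$, $\lambda\downarrow N$ and $\epsilon\to0$. We obtain $\sum\langle a_I,\rho_Ie\rangle\le Lq(N)$ for all admissible $a$ and $e$, which is the first assertion. The second follows by taking $\kappa=1$ and chaining dyadic intervals. ∎

## 4. Isotropy.

We now construct one-forms on path space which tend to zero while their exterior derivatives tend to a curvature term. Pulling them back to $\Omega$ forces that term to vanish.

**Theorem 7.** *Almost surely, $R_{x_t}(V_te,V_te')=0$ for all $t\in[0,1]$ and all $e,e'\in\ell^2$.*

*Proof.* On $M\times M$, the function $\xi(x,y)=\Pi(x)(y-x)$ is a section of the pullback of $TM$ by the first projection. Let $\nabla^M$ be the pulled back Levi-Civita connection. For $X=(v,w)\in T_xM\times T_yM$,
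$$\nabla^M_X\xi=\Pi(x)(w-v)+\Pi(x)\Gamma(x,v)(y-x).$$
By (1),
$$|\nabla^M_X\xi|\le|w-v-\Gamma(x,y-x)v|+C|y-x|^2|v|. \tag{5}$$

Let $W$ be a smooth field of skew-adjoint endomorphisms of $TM$. Define a one-form on $M\times M$ by $\beta(X)=\langle W\xi,\nabla^M_X\xi\rangle$. For $X=(v,w)$ and $X'=(v',w')$,
$$d\beta(X,X')=\langle\nabla^M_X(W\xi),\nabla^M_{X'}\xi\rangle-\langle\nabla^M_{X'}(W\xi),\nabla^M_X\xi\rangle+\langle W\xi,R(v,v')\xi\rangle. \tag{6}$$

Fix a dyadic $\tau$ and two basis vectors $e_j,e_k$ of $\ell^2$. For large $n$ put $\delta=2^{-n}$ and $Z=(x_0,x_\delta,\dots,x_1)$. Let $\beta_n$ be the one-form on $M^{2^n+1}$ obtained by summing $\beta$ over the pairs $(x_s,x_t)$ with $I=[s,t]\subset[0,\tau]$ and $|I|=\delta$. Write $\xi_I=\xi(x_s,x_t)$.

Fix $\lambda$, and work on $\{N\le\lambda\}$. Constants may now depend on $\lambda$, $L$ and $W$. We have $\sum|\xi_I|^2\le\lambda^2$ and $(\sum|x_I|^4)^{1/2}\le\lambda^2\delta^{2/5}$. By (5) and Proposition 6 with $\kappa=1/\delta$, the covariant derivatives of the $\xi_I$ along $\partial_jZ$ have square sum at most $C\delta^{3/5}$. The same holds along $\partial_kZ$.

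Since $|\nabla^M_X(W\xi)|\le C(|v||\xi|+|\nabla^M_X\xi|)$, the Cauchy–Schwarz inequality and (6) give
$$|\beta_n(\partial_jZ)|+|\beta_n(\partial_kZ)|\le C\delta^{3/10}, \tag{7}$$
$$\Big|\,d\beta_n(\partial_jZ,\partial_kZ)-\sum_{I=[s,t]}\langle W\xi_I,R(V_se_j,V_se_k)\xi_I\rangle\Big|\le C\delta^{3/10}. \tag{8}$$

The sum in (8) is bounded by $C$. By (3), the positive matrix-valued measures which place mass $x_I\otimes x_I$ at the left endpoint of $I$ converge weakly to $\Pi(x_r)\,dr$ on $[0,\tau]$. As $x$ and $V$ are continuous in time, the sum converges almost surely to
$$Q=\int_0^\tau\operatorname{tr}\big(W^*R(V_re_j,V_re_k)\big)\,dr.$$

For every $\varphi\in\mathrm{Lip}(\gamma)$ we have
$$\int\varphi\,d\beta_n(\partial_jZ,\partial_kZ)\,d\gamma=\int\Big[(\omega_j\varphi-\partial_j\varphi)\beta_n(\partial_kZ)-(\omega_k\varphi-\partial_k\varphi)\beta_n(\partial_jZ)\Big]d\gamma. \tag{9}$$
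To see this, extend $\beta_n$ to a smooth compactly supported form on the ambient Euclidean space. If $Z$ is replaced by a smooth cylindrical map on $\Omega$, then (9) is Gaussian integration by parts in the identity
$$\partial_j(\beta_n(\partial_kZ))-\partial_k(\beta_n(\partial_jZ))=d\beta_n(\partial_jZ,\partial_kZ).$$
Both sides of (9) are continuous under convergence of $Z$ and $DZ$ in $L^2$, so it holds for our $Z$.

Take $\varphi=\varphi_0\chi(N)$, where $\varphi_0\in\mathrm{Lip}(\gamma)$ and $\chi\in C_c^\infty(-\lambda,\lambda)$. This lies in $\mathrm{Lip}(\gamma)$ by Proposition 5. Both $\varphi$ and $D\varphi$ vanish almost everywhere off $\{N\le\lambda\}$. By (7), (8) and dominated convergence, (9) yields $\int\varphi_0\chi(N)Q\,d\gamma=0$. Since $\varphi_0$, $\chi$ and $\lambda$ are arbitrary, $Q=0$ almost surely.

Finally, let $\tau$, $j$ and $k$ vary, and let $W$ run through finitely many fields which span the skew-adjoint endomorphisms at every point. The integrand defining $Q$ is continuous and $R(v,v')$ is skew-adjoint, so $R(V_te_j,V_te_k)=0$ for all $t$. Bilinearity and continuity finish the proof. ∎

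In particular, $V_t$ has rank less than $d$ whenever $R_{x_t}\ne0$.

## 5. Nonexistence of Lipschitz transports.

### A. Short increments

A short Brownian increment fluctuates in all $d$ tangent directions, nearly independently of any fixed event. We will play this against a localized form of the Gaussian Poincaré inequality. Let $Q_l$ be the orthogonal projection of $\ell^2$ onto the coordinates beyond the $l$th.

**Lemma 8.** *Let $f_n\in\mathrm{Lip}(\gamma)$, with $f_n$ and $Df_n$ uniformly bounded, and suppose $f_n\to0$ weak\* in $L^\infty(\gamma)$. Then for every measurable $E\subset\Omega$,*
$$\limsup_n\int_Ef_n^2\,d\gamma\le\liminf_l\,\limsup_n\int_E|Q_lDf_n|^2\,d\gamma.$$

*Proof.* Let $\mathbb E_l$ denote conditional expectation given the first $l$ coordinates. The Poincaré inequality in the remaining coordinates gives
$$\mathbb E_l(f_n^2)\le(\mathbb E_lf_n)^2+\mathbb E_l|Q_lDf_n|^2.$$
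For fixed $l$, the functions $\mathbb E_lf_n$ on $\mathbf R^l$ are uniformly bounded, uniformly Lipschitz and weak\* null. So they tend to zero in $L^2$.

Multiply the inequality by $w_l=\mathbb E_l1_E$ and integrate, to get
$$\limsup_n\int w_lf_n^2\,d\gamma\le\limsup_n\int w_l|Q_lDf_n|^2\,d\gamma.$$
Replacing $w_l$ by $1_E$ changes each side by at most a constant times $\|w_l-1_E\|_1$, which tends to zero. ∎

For $x\in M$ let $\gamma_x$ be the standard Gaussian measure on $T_xM\subset\mathbf R^m$.

**Lemma 9.** *Fix $s<1$ and put $Y_n=2^{n/2}(x_{s+2^{-n}}-x_s)$. For every $u\in C_c^\infty(\mathbf R^m)$, we have $u(Y_n)\to\int u\,d\gamma_{x_s}$ weak\* in $L^\infty(\gamma)$.*

*Proof.* By absolute continuity it suffices to prove this in $L^\infty(\mu)$. Put $\zeta_n=2^{n/2}(B_{s+2^{-n}}-B_s)$. By (2), $Y_n-U_s\zeta_n\to0$ in $L^2(\mu)$.

Let $\mathcal G_l$ be generated by $B|_{[0,s]}$ and the increments of $B$ on $[s+2^{-l},1]$. For $n\ge l$, the standard Gaussian vector $\zeta_n$ is independent of $\mathcal G_l$, and $U_s$ is $\mathcal G_l$-measurable. So the conditional expectation of $u(U_s\zeta_n)$ given $\mathcal G_l$ is $\int u\,d\gamma_{x_s}$. The $\mathcal G_l$ increase and generate the full $\sigma$-algebra up to null sets, and the assertion follows. ∎

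### B. The main theorem

**Theorem 10.** *Let $\Phi:\Omega\to P$ be a Lipschitz map in the sense of Definition 2. Then for almost every $\omega$, the curvature tensor of $M$ vanishes at every point of the path $\Phi(\omega)$.*

*Proof.* Suppose not, and let $O=\{x\in M:R_x\ne0\}$. This set is open, so $\gamma\{x_s\in O\}>0$ for some dyadic $s<1$. Let $r$ be the largest integer such that, for some dyadic $s<1$, the event
$$E_0=\{x_s\in O,\ \operatorname{rank}V_s=r\}$$
has positive measure. Fix such an $s$. Theorem 7 shows that $r<d$.

Let $\Theta$ be the orthogonal projection of $\mathbf R^m$ onto the range of $V_s$. Let $\Lambda$ be the orthogonal projection of $\ell^2$ onto $(\ker V_s)^\perp$. For large $n$, put $\delta=2^{-n}$, $I=[s,s+\delta]$ and $\Delta=V_{s+\delta}-V_s$. Then
$$DY_n=\delta^{-1/2}\Delta=\Gamma(x_s,Y_n)V_s+\delta^{-1/2}\rho_I,\qquad\delta^{-1/2}|\rho_I|\le L+CLN^3\delta^{3/10}, \tag{10}$$
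by Proposition 6.

At almost every point of $E_0$ we have $x_{s+\delta}\in O$ for large $n$. Hence $\operatorname{rank}V_{s+\delta}\le r$, by the choice of $r$. In the decompositions given by $\Lambda$ and $\Theta$, write
$$V_{s+\delta}=\begin{pmatrix}V+\Delta_{11}&\Delta_{12}\\ \Delta_{21}&\Delta_{22}\end{pmatrix},$$
where $V$ is an invertible map between $r$-dimensional spaces. Since $|\Delta|=O(\delta^{2/5})$, the upper left block has a bounded inverse for large $n$. The rank bound then forces
$$\Delta_{22}=\Delta_{21}(V+\Delta_{11})^{-1}\Delta_{12}=O(\delta^{4/5}).$$
The implied constants depend on $\omega$. If $r=0$, then simply $\Delta=0$. Also $\Delta(1-\Lambda)=\rho_I(1-\Lambda)$. So almost everywhere on $E_0$,
$$DY_n=(DY_n)\Lambda+\delta^{-1/2}\,\Theta\rho_I(1-\Lambda)+o(1). \tag{11}$$

Fix $\lambda$, a function $\chi\in C^\infty_c(\mathbf R)$ equal to $1$ on $[1,\lambda]$, and an odd function $g\in C_c^\infty(\mathbf R^m)$. Define
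$$f_n=\chi(N)\,g(Y_n).$$
These functions lie in $\mathrm{Lip}(\gamma)$ by Proposition 5, and they are uniformly bounded. Their gradients are uniformly bounded by (10), since $N$ and $Y_n$ are bounded on the supports of $\chi$ and $g$. They tend to zero weak\* by Lemma 9, since $g$ is odd.

Let $E\subset E_0\cap\{N\le\lambda\}$ be measurable, and write $g'$ for the Euclidean gradient of $g$. By (10) and (11), on $E$ we have
$$|Q_lDf_n|\le L|\Theta g'(Y_n)|+C\big(|Q_lD(\chi(N))|+|Q_l\Lambda|\big)+\epsilon_n.$$
Here $C$ depends on $g$, $\chi$ and $L$, but not on $l$ or $n$. The functions $\epsilon_n$ tend to zero almost everywhere, and they may be taken uniformly bounded because the $Df_n$ are. The middle term tends to zero boundedly as $l\to\infty$, because $\Lambda$ has finite rank.

Now apply Lemma 8. The remaining limits are evaluated by Lemma 9, applied to $g^2$ and to the products of two components of $g'$. We obtain
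$$\int_E\int g^2\,d\gamma_{x_s}\,d\gamma\le L^2\int_E\int|\Theta g'|^2\,d\gamma_{x_s}\,d\gamma.$$

Take $g(y)=\langle a,y\rangle\eta(y/k)$, where $a\in\mathbf R^m$ and $\eta\in C_c^\infty(\mathbf R^m)$ is even and equals $1$ near the origin. As $k\to\infty$, the gradients $g'$ converge boundedly to $a$, and dominated convergence gives
$$\int_E|\Pi(x_s)a|^2\,d\gamma\le L^2\int_E|\Theta a|^2\,d\gamma.$$
Let $E$ and $\lambda$ vary, and let $a$ range over a countable dense set. It follows that, almost everywhere on $E_0$,
$$|\Pi(x_s)a|\le L|\Theta a|\qquad\text{for all }a\in\mathbf R^m.$$
So $\Theta$ is injective on $T_{x_s}M$. This contradicts $r<d$. ∎

### C. Consequences

**Corollary 11.** *The measure $\mu$ is the image of $\gamma$ under a Lipschitz map if and only if $M$ is flat. If $R_o\ne0$, then no probability measure absolutely continuous with respect to $\mu$ is such an image.*

*Proof.* Brownian motion enters each nonempty open set before time $1$ with positive probability. So Theorem 10 gives the forward implication. It also gives the last assertion, since every path starts at $o$.

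Conversely, let $M$ be flat and let $\pi:\mathbf R^d\to M$ be a Riemannian covering with $\pi(0)=o$. Take an orthonormal basis $(h_j)$ of the Cameron–Martin space and set $\Phi(\omega)_t=\pi(\sum_j\omega_jh_j(t))$. This map has law $\mu$, and $\partial_j\Phi_t=U_th_j(t)$. Hence $|D(F\circ\Phi)|=|\nabla F|\circ\Phi$ for cylindrical $F$, and $\Phi$ is $1$-Lipschitz. ∎

For example, take a K3 surface with a Ricci-flat metric. Its Wiener measure satisfies the logarithmic Sobolev and isoperimetric inequalities with the Gaussian constants [6]. Yet it is not an $L$-Lipschitz image of a Gaussian measure for any $L$.

For a Brownian bridge, the gradient is defined using only the tangent vectors with $h_1=0$. It is again closable [9], and Definition 2 applies unchanged.

**Corollary 12.** *If $M$ is not flat, then no Brownian bridge measure on $M$ is a Lipschitz image of $\gamma$. In particular, this holds for the Brownian measure on based loops.*

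*Proof.* Restrict paths to $[0,\frac12]$. The restricted bridge measure has a positive bounded density with respect to Wiener measure on that interval. Restriction does not increase the norms of tangent vectors. By cylindrical approximation, a Lipschitz function of the restricted path is therefore a Lipschitz function of the bridge, with no larger gradient.

So a Lipschitz map onto the bridge measure would give a Lipschitz map whose law is equivalent to Wiener measure on $[0,\frac12]$. After rescaling time and the metric, this contradicts Theorem 10. ∎

The proof uses the Gaussian nature of the source only in the integration by parts (9) and the Poincaré inequality in Lemma 8. It therefore also applies to the infinite product of two-sided exponential measures. One replaces $\omega_j$ by $\operatorname{sgn}\omega_j$ in (9) and inserts a factor of $4$ in Lemma 8.

Formula (9) does require $\Phi$ to be defined almost everywhere on $\Omega$. I make no claim about maps defined only on a subset of positive measure.
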